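\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[left=1.2in,right=1.2in,top=1in,bottom=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\x{\boldsymbol{x}}
\def\y{\boldsymbol{y}}
\def\z{\boldsymbol{z}}
\def\vv{\boldsymbol{v}}
\def\calA{\mathcal{A}}
\def\calB{\mathcal{B}}
\def\calC{\mathcal{C}}
\def\calL{\mathcal{L}}
\def\calF{\mathcal{F}}
\def\ham{\operatorname{ham}}
\def\dist{\operatorname{dist}}

\begin{document}
\title[]{Envy-free division of multi-layered cakes beyond prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In multi-layered cake cutting, $n$ agents share $m\le n$ resources over time, and nobody may use two resources at once. Igarashi and Meunier proved that an envy-free division exists when $n$ is a prime power, with one interval per agent in each layer. We show that for every sufficiently large $n$ and every $m\le n-22n^{0.525}$, there is a complete and exactly envy-free division in which each agent receives at most \emph{four intervals in total}. The valuations need only be continuous and nonnegative. The range of $m$ is asymptotically optimal, and four cannot be replaced by two. When $m\le n/3-3n^{0.525}$, two intervals per agent suffice, which is optimal. An agent may receive several intervals of the same layer, so these divisions need not be contiguous.

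For a prime power number $q$ of agents or groups, we keep contiguity and reduce the number of cuts in the theorem of Igarashi and Meunier from $m(q-1)$ to $2(q-1)$. This is optimal when $m=q$.
\end{abstract}

\maketitle

\section{Introduction}
Consider a hospital in which $m$ posts must be staffed throughout the day by $n$ nurses who are paid by the hour. The nurses value posts and hours differently, and none of them can be at two posts at the same time. The hospital wants a schedule in which nobody envies a colleague and nobody has a fragmented day.

Hosseini, Igarashi, and Searns~\cite{HIS} modeled such situations by a cake with $m$ layers, each a copy of the time interval. A division is \emph{feasible} if no agent holds two layers at once, which forces $m\le n$. They asked whether there is always a feasible envy-free division that is \emph{contiguous}, meaning that each agent has at most one interval in each layer. Without contiguity, they obtained such a division for additive valuations from Alon's theorem~\cite{Alon}, with polynomially many intervals per agent in each layer.

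Igarashi and Meunier~\cite{IM} answered the question positively when $n$ is a prime power, and also treated two-layered cakes. Their main theorem holds for general choice functions. At that level of generality the arithmetic hypothesis is necessary~\cite{AK}, and they asked what happens when preferences come from valuation functions.

We show that, with valuation functions, the arithmetic of $n$ is no obstacle to envy-free schedules with little fragmentation (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). Let $n$ be large and let the valuations be continuous and nonnegative. If $m\le n-22n^{0.525}$, there is a feasible envy-free division of the whole cake in which each agent has at most four intervals, counted over all layers together. If $m\le n/3-3n^{0.525}$, two intervals suffice. Neither additivity nor monotonicity is assumed. As far as we know, no bound independent of $n$ and $m$ was known, even for additive valuations or for prime $n$. The divisions of~\cite{IM} typically give each agent $m$ intervals.

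This guarantee is not the one asked for in~\cite{HIS}. It allows far fewer intervals than contiguity does, but it does not prevent two of them from lying in the same layer. We do not settle the contiguous question when $n$ is not a prime power.

Our second result concerns contiguous divisions among $q$ groups, where $q$ is a prime power. The theorem of~\cite{IM} cuts every layer $q-1$ times. We prove, under the same hypotheses, that $2(q-1)$ cuts in total are enough, however many layers there are (Theorem~\ref{thm:cuts}). As in~\cite{IM}, both theorems hold in the presence of a \emph{birthday agent}, whose preferences are unknown and who chooses first.

\smallskip
\noindent
{\bf Related work}
For a single layer, connected envy-free divisions go back to Stromquist~\cite{Stromquist} and Woodall~\cite{Woodall}; see also Su~\cite{Su}. Like~\cite{IM}, we average the agents' preferences and round at the end, an idea of Gale~\cite{Gale} that was applied to cakes by Asada et al.~\cite{Asada}. Volovikov's theorem~\cite{Volovikov} was brought to envy-free division by Joji\'c, Panina, and \v{Z}ivaljevi\'c~\cite{JPZ}, who also studied necklace splittings with few pieces per thief.

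Passing from $n$ to a nearby prime is used by Kawase, Roy, and Sanpui~\cite{KRS}. They obtain envy-free divisions of one layer into pieces of equal length with $O(n^{1.525})$ cuts. They handle the remaining agents by exact division, which relies on additivity and accounts for the superlinear bound. We handle these agents differently, by combining two known tools. One is the constraint method of Blagojevi\'c, Frick, and Ziegler~\cite{BFZ}. The other is the topological approach to matchings of $d$-intervals due to Tardos~\cite{Tardos} and Kaiser~\cite{Kaiser}, in the colorful form of Frick and Zerbib~\cite{FZ}; see also~\cite{NSZ}.

The proof of Theorem~\ref{thm:cuts} uses the correspondence between complex polynomials and noncrossing partitions of the circle studied by Thurston et al.~\cite{Thurston}.

\section{Model}\label{sec:model}
We follow~\cite{HIS,IM}. There are $m\ge1$ \emph{layers}, each a copy of $[0,1]$, whose points are called \emph{times}. By an \emph{interval} we always mean a closed interval contained in a single layer. A \emph{layered piece} is a finite union of intervals. The distance between two layered pieces is the total length of their symmetric difference, and pieces at distance zero are identified. The \emph{size} of a layered piece is the least number of intervals whose union it is. A layered piece is \emph{contiguous} if it has at most one interval in each layer, and \emph{non-overlapping} if almost every time belongs to it in at most one layer.

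A \emph{multi-division} is a family of layered pieces with disjoint interiors that covers all the layers. It is \emph{feasible} if its pieces are non-overlapping, and \emph{contiguous} if they are contiguous. Its \emph{total size} is the sum of the sizes of its pieces, and its number of \emph{cuts} is its total size minus $m$. The distance between two multi-divisions is the sum of the distances between corresponding pieces. By passing to limits of endpoints, one sees that the layered pieces of size at most $c$ form a compact space, and that being contiguous or non-overlapping is preserved in the limit.

In Section~\ref{sec:few}, each agent $i\in[n]$ has a \emph{valuation function} $v_i$ on layered pieces and prefers the pieces of highest value. We assume that $v_i$ is continuous and \emph{nonnegative}, that is, $v_i(\calL)\ge v_i(\varnothing)=0$ for all $\calL$. This covers all continuous monotone valuations.

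In Section~\ref{sec:cuts}, each agent has a \emph{choice function}, which selects a nonempty set of preferred pieces in each multi-division, independently of how the pieces are numbered. Her preferences are \emph{closed} if, for each $j$, the multi-divisions in which she prefers the $j$-th piece form a closed set.

Agent $n$ is the birthday agent. Both proofs end with the following standard rounding step; compare~\cite{IM}.

\begin{lemma}\label{lem:round}
Let $N\le n$, and let $(w_{ij})_{i\in[n-1],\,j\in[N]}$ be a nonnegative matrix with row sums $1$ and column sums $(n-1)/N$. For every $j^*\in[N]$, there is a map $\pi\colon[n]\to[N]$ such that $\pi(n)=j^*$, $w_{i\pi(i)}>0$ for all $i\in[n-1]$, and $|\pi^{-1}(j)|\in\{\lfloor n/N\rfloor,\lceil n/N\rceil\}$ for all $j\in[N]$.
\end{lemma}
\begin{proof}
Add an $n$-th row with all entries $1/N$. The new matrix lies in the polytope of nonnegative matrices with row sums $1$ and column sums between $\lfloor n/N\rfloor$ and $\lceil n/N\rceil$. This polytope is integral by total unimodularity, so the matrix is a convex combination, with positive coefficients, of $0$--$1$ matrices in it. One of them has a $1$ in position $(n,j^*)$, and it defines $\pi$.
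\end{proof}

\section{Envy-free division using a bounded number of intervals per agent}\label{sec:few}
We now state the main result.

\begin{theorem}\label{thm:main}
Suppose that $n$ agents with continuous nonnegative valuations share a cake with $m$ layers. Let $q\le n$ be a prime power, and set $r=n-q$. Assume one of the following:
\begin{itemize}
\item[(a)] $c=5$, $m\le q$, and $32r\le n+29$;
\item[(b)] $c=4$ and $m+22r\le n$;
\item[(c)] $c=2$ and $3m+8r\le n$.
\end{itemize}
Then there is a feasible multi-division into $n$ layered pieces, each of size at most $c$, with the following property: whichever piece the birthday agent takes, the other pieces can be matched to the other agents so that each of them receives a piece she prefers.
\end{theorem}

Baker, Harman, and Pintz~\cite{BHP} proved that $[n-n^{0.525},n]$ contains a prime for all sufficiently large $n$. This gives the following consequence.

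\begin{corollary}\label{cor:main}
For all sufficiently large $n$, the conclusion of Theorem~\ref{thm:main} holds with $c=5$ if $m\le n-n^{0.525}$, with $c=4$ if $m\le n-22n^{0.525}$, and with $c=2$ if $m\le n/3-3n^{0.525}$.
\end{corollary}

The theorem also applies to small instances. For example, case~(a) covers every $m<n$ when $n-1$ is a prime power, and in particular six agents with five layers.

We outline the proof. Of the $n$ pieces, $q$ are treated symmetrically and can absorb the whole cake. An equivariant argument makes them equally popular. The other $r$ pieces are not permuted by the group, so they need boundary conditions: each must be able to grow from a piece that nobody wants into a piece that somebody wants. The empty piece serves as the first. For the second we would like to use an agent's favorite piece, but the favorites of different agents may intersect.

We therefore place a few marks on the cake, and call a piece \emph{admissible} if it is non-overlapping and consists of at most $c$ intervals that cross no mark. The marks can be chosen so that $r$ agents have disjoint favorite admissible pieces. Since there are few marks, at least one of the $q$ symmetric pieces is always admissible, and $q-1$ further equations force all of them to be admissible. The $r$ favorites then cannot be beaten by any piece of the division, which is the missing boundary condition.

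\subsection{Tools from equivariant topology}
Write $q=p^k$ with $p$ prime, and let $G=(\Z_p)^k$. The group $G$ acts on $\R^G$ by translating the coordinates, and trivially on $[0,1]^r$. The next lemma combines Brouwer's theorem with the Euler class argument behind Volovikov's theorem~\cite{Volovikov}.

\begin{lemma}\label{lem:top}
Let $E$ be a finite, free, $(2q-3)$-connected $G$-cell complex. Let $f_1,f_2\colon E\times[0,1]^r\to\R^G$ be continuous and equivariant, and let $h\colon E\times[0,1]^r\to[0,1]^r$ be continuous and invariant. Then there is a point $(\xi,\y)$ at which $h(\xi,\y)=\y$ and each of $f_1,f_2$ has all its coordinates equal.
\end{lemma}
\begin{proof}
Cohomology is taken with coefficients in $\F_p$. Let $W\subset\R^G$ be the subspace of vectors with sum zero. The representation $W\oplus W=W\otimes\C$ is the sum of the $q-1$ nontrivial characters of $G$. Its Euler class in $H^{2q-2}(BG)$ is thus a product of nonzero elements of the polynomial part of $H^*(BG)$, and is nonzero. Set $X=E/G$. Since $E$ is $(2q-3)$-connected, the map $H^{2q-2}(BG)\to H^{2q-2}(X)$ is injective. Hence the bundle $E\times_G(W\oplus W)$ over $X$ has a nonzero Euler class $e$.

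Extend $f_1,f_2,h$ to $E\times Q$, where $Q=[-1,2]^r$, by composing with the nearest-point map $Q\to[0,1]^r$. This creates no new solution, because $h$ takes its values in $[0,1]^r$. The projection of $(f_1,f_2)$ to $W\oplus W$ is a section of our bundle pulled back to $X\times Q$. Let $U$ be the open set on which this section is nonzero. Then $e\times1$ lifts to $H^{2q-2}(X\times Q,U)$.

Let $U'\subseteq X\times Q$ be the open set on which $\y-h(\xi,\y)\ne0$. It contains $X\times\partial Q$. On $X\times\partial Q$, this map is linearly homotopic in $\R^r\setminus\{0\}$ to $\y-(\frac12,\ldots,\frac12)$. Hence $1\times\theta$, where $\theta$ generates $H^r(Q,\partial Q)$, lifts to $H^r(X\times Q,U')$.

If there is no solution, then $U\cup U'=X\times Q$, so the cup product of the two lifts is zero. Its image in $H^{2q-2+r}(X\times Q,X\times\partial Q)$ is $e\times\theta$, which is nonzero by the K\"unneth formula. This is a contradiction.
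\end{proof}

\subsection{Encoding divisions of small total size}
Assume that $m\le q$. Let $Y_\kappa$ be the space of feasible multi-divisions $(\calC_g)_{g\in G}$ of total size at most $\kappa$. The group $G$ acts on it by relabeling the pieces. We need a highly connected family of such multi-divisions in which the total size is linear in $q$.

\begin{lemma}\label{lem:encode}
There are a finite, free, $(2q-3)$-connected $G$-cell complex $E$ and a continuous equivariant map $E\to Y_\kappa$ in each of the following cases:
\begin{itemize}
\item[(i)] $\kappa=m+4q-4$;
\item[(ii)] $\kappa=3m+2q-2$ and $3m\le q$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) A feasible multi-division is a step function that assigns to each time $t$ an injection $\sigma_t\colon[m]\to G$, recording which piece holds each layer. Its total size is $m+\sum_t\ham(\sigma_{t^-},\sigma_{t^+})$, where $\ham$ counts the layers on which two injections differ. We first show that, for every $\kappa\ge m$, the inclusion $Y_\kappa\subseteq Y_{\kappa+2}$ is null-homotopic.

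Fix an injection $s\colon[m]\to G$. For an injection $\sigma$ and a layer $\ell$, let $T_\ell\sigma$ be $\sigma$ followed by the exchange of the labels $\sigma(\ell)$ and $s(\ell)$. Then $T_m\cdots T_1\sigma=s$ for all $\sigma$, and
\begin{equation}\label{eq:ham}
\ham(T_\ell\sigma,\sigma)\le2,\qquad \ham(T_\ell\sigma,T_\ell\sigma')\le\ham(\sigma,\sigma').
\end{equation}
The second inequality is clear if $\sigma(\ell)=\sigma'(\ell)$, since the same exchange is applied to both. Otherwise, the disagreement at $\ell$ disappears. A new disagreement can appear only at a layer that has label $s(\ell)$ under both $\sigma$ and $\sigma'$, and there is at most one such layer.

Given a member of $Y_\kappa$, apply $T_1$ at all times $t\le\tau$, and let $\tau$ go from $0$ to $1$. By~\eqref{eq:ham}, no jump at a time other than $\tau$ grows, and the jump at $\tau$ grows by at most $2$. So this homotopy stays in $Y_{\kappa+2}$ and ends in $Y_\kappa$. Repeating it with $T_2,\ldots,T_m$ leads to the constant function $s$, as required.

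Let $E_K$ be the join of $K+1$ copies of the discrete space $G$. It is free and $(K-1)$-connected. We construct equivariant maps $E_K\to Y_{m+2K}$ by induction. For $K=0$, send $g$ to the constant function $g+s$. The complex $E_{K+1}$ is the union of $q$ cones over $E_K$, which are permuted freely by $G$. Extend the map over one cone by the null-homotopy, and over the others by equivariance. Finally, take $E=E_{2q-2}$.

(ii) Set $d=\lceil(2q-4)/3\rceil$. Then $1\le d\le(2q-2)/3$ and $m+d<q$. For a nonempty $F\subseteq G$, let $J(F)$ be the join of $d+1$ copies of $F$, which is $(d-1)$-connected. A point of $J(G)$ with barycentric coordinates $x_0,\ldots,x_d$ and labels $g_0,\ldots,g_d$ encodes the division of one layer into consecutive intervals with these lengths and labels.

For $\ell\in[m]$, let $X_\ell\subseteq J(G)^\ell$ be the complex formed by the products of $\ell$ simplices that have total dimension at most $d$ and use pairwise disjoint sets of labels. A cell of $X_\ell$ involves at most $\ell+d$ vertices of $J(G)$, counted over its factors. The points of $X_m$ therefore encode members of $Y_{m+d}$, continuously and equivariantly.

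We claim that each $X_\ell$ is $(d-1)$-connected. We use Quillen's fiber lemma~\cite[Theorem 10.5]{Bjorner}: if $\phi\colon P\to P'$ is an order-preserving map of finite posets and all the fibers $\phi^{-1}(P'_{\ge a})$ are $(d-1)$-connected, then $P$ is $(d-1)$-connected if and only if $P'$ is.

The claim holds for $X_1=J(G)$. Let $\ell\ge2$. For a cell $a$ of $X_{\ell-1}$, the set $F(a)$ of labels not used by $a$ is nonempty, because $m+d<q$. Let $X'$ be the union of the complexes $a\times J(F(a))$, and project its face poset to that of $X_{\ell-1}$. On the fiber over the cells containing $a$, the map $(a',b)\mapsto(a,b)$ is order-preserving and satisfies $(a,b)\le(a',b)$. So this fiber is homotopy equivalent to $J(F(a))$. By induction and the fiber lemma, $X'$ is $(d-1)$-connected. So is its $d$-skeleton, which is $X_\ell$.

Take $E=X_m*X_m*X_m$. It is free and $(3d+1)$-connected, and $3d+1\ge2q-3$. Use the three join coordinates as the lengths of three consecutive periods of time, and in each period use the corresponding member of $Y_{m+d}$, rescaled. The total size is at most $3(m+d)\le3m+2q-2$.
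\end{proof}

\subsection{Finding disjoint favorite pieces}
Place the layers end to end to form $[0,m]$. A point $\x$ of the simplex $\Delta^{M-1}$ splits $[0,m]$ into $M$ consecutive \emph{segments} of lengths $mx_1,\ldots,mx_M$, separated by $M-1$ \emph{marks}. A \emph{block} is an interval, in a single layer, that is contained in a single segment. Let $\calF(\x)$ be the set of non-overlapping layered pieces that are unions of at most $c$ blocks. These are the admissible pieces, and they form a compact set.

The following lemma is a variant of the colorful $d$-interval theorem~\cite{FZ}. We prove the form that we need.

\begin{lemma}\label{lem:marks}
Let $r\ge1$, and suppose that $M=(c^2+1)(r-1)+1$ is at most $n-1$. Then there are a point $\x\in\Delta^{M-1}$, distinct agents $i_1,\ldots,i_r\in[n-1]$, and pieces $\calB_1,\ldots,\calB_r\in\calF(\x)$ with disjoint interiors, such that $\calB_k$ maximizes $v_{i_k}$ over $\calF(\x)$ for every $k$.
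\end{lemma}
\begin{proof}
Take a triangulation of $\Delta^{M-1}$. For each vertex $\vv$ and each $i\in[n-1]$, choose a maximizer $\calB(i,\vv)$ of $v_i$ over $\calF(\vv)$. Since $v_i$ is nonnegative, we can choose it of positive length. Let $S(i,\vv)\subseteq[M]$ be the set of indices of the segments that it meets in positive length. Then $1\le|S(i,\vv)|\le c$, and $S(i,\vv)$ is contained in the support of $\vv$.

Send $\vv$ to the average, over $i\in[n-1]$, of the barycenters of the faces $S(i,\vv)$, and extend affinely. This self-map of $\Delta^{M-1}$ sends each face into itself, so it is surjective. Take a preimage $\sum_{\vv}\lambda_{\vv}\vv$ of the barycenter, written as a convex combination of the vertices of one simplex, and give each pair $(i,\vv)$ the weight $\lambda_{\vv}$. Each agent has total weight $1$. For every $a\in[M]$, we have
\[
\sum_{(i,\vv)\colon a\in S(i,\vv)}\frac{\lambda_{\vv}}{|S(i,\vv)|}=\frac{n-1}{M},
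\]
so the pairs with $a\in S(i,\vv)$ have total weight at most $c(n-1)/M$.

Select pairs of positive weight one at a time. After selecting $(i,\vv)$, discard all pairs that have the same agent or whose set meets $S(i,\vv)$. Each step discards weight at most
\[
1+\frac{c^2(n-1)}{M}\le\frac{(c^2+1)(n-1)}{M}.
\]
By the choice of $M$, some weight remains after $r-1$ steps. We can thus select $r$ pairs with distinct agents and pairwise disjoint sets, whose vertices belong to one simplex.

Now let the mesh of the triangulation tend to zero. Along a subsequence, the selected agents $i_k$ and sets $S_k$ are constant, the selected vertices converge to a common point $\x$, and the blocks of the selected pieces converge. The limit pieces $\calB_k$ belong to $\calF(\x)$. They have disjoint interiors, because $\calB_k$ lies in the segments indexed by $S_k$.

It remains to check that they are maximizers. Let $\calL\in\calF(\x)$, and obtain $\calL^\varepsilon$ by removing length $\varepsilon$ from both ends of each of its blocks. Then $\calL^\varepsilon\in\calF(\x')$ for all $\x'$ close enough to $\x$, so $v_{i_k}(\calB_k)\ge v_{i_k}(\calL^\varepsilon)$ by continuity. Let $\varepsilon$ tend to zero.
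\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $E$ and $\kappa$ from Lemma~\ref{lem:encode}, using part~(i) in cases (a) and (b), and part~(ii) in case (c). Let $M=(c^2+1)(r-1)+1$ if $r\ge1$, and $M=1$ if $r=0$. In each case $M\le n-1$, and
\begin{equation}\label{eq:budget}
\kappa+(M-1)+cr<(c+1)q.
\end{equation}
Indeed, for $r=0$ this is immediate. For $r\ge1$, the left-hand side is at most $5q+31r-30$, $m+4q+21r-21$, and $3m+2q+7r-7$ in the three cases, and the hypotheses give $31r\le q+29$, $m+21r\le q$, and $3m+7r\le q$, respectively.

Fix the marks, the agents $i_k$, and the pieces $\calB_k$ given by Lemma~\ref{lem:marks}. (If $r=0$, there are none.) Write $\calF$ for the resulting set of admissible pieces. Express each $\calB_k$ as a union of at most $c$ blocks. For $y\in[0,1]$, let $\calB_k(y)\in\calF$ consist of the initial fraction $y$ of each of these blocks. Thus $\calB_k(0)=\varnothing$ and $\calB_k(1)=\calB_k$.

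Let $(\xi,\y)\in E\times[0,1]^r$, and let $(\calC_g)_{g\in G}$ be the multi-division encoded by $\xi$. Define
\[
\calA_k=\calB_k(y_k)\quad(k\in[r]),\qquad
\calA_g=\calC_g\setminus\bigcup_{k\in[r]}\calB_k(y_k)\quad(g\in G).
\]
This is a feasible multi-division into $n$ pieces, indexed by $G\sqcup[r]$. It depends continuously on $(\xi,\y)$, and acting on $\xi$ permutes the pieces $\calA_g$.

The pieces $\calC_g$ consist of at most $\kappa$ intervals in total. Each mark increases this count by at most one, and so does the removal of each of the at most $cr$ blocks of the pieces $\calB_k(y_k)$. By~\eqref{eq:budget}, the $q$ pieces $\calA_g$ consist of fewer than $(c+1)q$ blocks. Hence
\begin{equation}\label{eq:one}
\text{for every $(\xi,\y)$, at least one piece $\calA_g$ with $g\in G$ belongs to $\calF$.}
\end{equation}

Next we define the popularity of the pieces. Fix $\eta>0$ with $e^{-1/\eta}<1/n^2$. For $i\in[n-1]$ and $j\in G\sqcup[r]$, set
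\[
b_{ij}=\begin{cases}0&\text{if }j\in G,\\ 2y_j-1&\text{if }j\in[r]\text{ and }i=i_j,\\ -1&\text{if }j\in[r]\text{ and }i\ne i_j,\end{cases}
\]
and then
\[
u_{ij}=v_i(\calA_j)+\eta b_{ij},\qquad
w_{ij}=\frac{\exp(u_{ij}/\eta^2)}{\sum_{j'}\exp(u_{ij'}/\eta^2)},\qquad
D_j=\sum_{i=1}^{n-1}w_{ij}.
\]
The terms $b_{ij}$ only serve to break ties. Note that
\begin{equation}\label{eq:soft}
w_{ij}\le e^{-1/\eta}\quad\text{whenever}\quad u_{ij}\le u_{ij'}-\eta\ \text{ for some }j'.
\end{equation}

Apply Lemma~\ref{lem:top} with
\[
f_1=\big(\dist(\calA_g,\calF)\big)_{g\in G},\qquad f_2=(D_g)_{g\in G},
\]
and with $h_k$ the point of $[0,1]$ nearest to $y_k+\frac{n-1}{n}-D_k$. Consider the point $(\xi,\y)$ that the lemma provides. The coordinates of $f_1$ are equal, and one of them is zero by~\eqref{eq:one}. So all $n$ pieces belong to $\calF$.

We claim that $D_k=\frac{n-1}{n}$ for every $k\in[r]$. Suppose first that $D_k>\frac{n-1}{n}$. Then $h_k=y_k$ forces $y_k=0$, so $\calA_k$ is empty. By nonnegativity, $u_{ik}=-\eta\le u_{ig}-\eta$ for all $i$ and all $g\in G$. By~\eqref{eq:soft}, $D_k\le(n-1)e^{-1/\eta}<\frac{n-1}{n}$, a contradiction.

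Suppose now that $D_k<\frac{n-1}{n}$. Then $y_k=1$, so $\calA_k=\calB_k$. All the pieces belong to $\calF$, and $\calB_k$ is a favorite of agent $i_k$ in $\calF$. Therefore $u_{i_kj}\le u_{i_kk}-\eta$ for every $j\ne k$. By~\eqref{eq:soft}, $D_k\ge w_{i_kk}\ge1-(n-1)e^{-1/\eta}>\frac{n-1}{n}$, again a contradiction.

The claim follows. Since the $D_g$ with $g\in G$ are equal and $\sum_jD_j=n-1$, we get $D_j=\frac{n-1}{n}$ for all $n$ pieces.

Finally, let $\eta$ tend to zero. Along a subsequence, the multi-divisions converge to a feasible multi-division $\calA^*$ with pieces in $\calF$. The weights converge to a matrix $(w^*_{ij})$ with row sums $1$ and column sums $\frac{n-1}{n}$. If $v_i(\calA^*_j)<v_i(\calA^*_{j'})$ for some $j'$, then~\eqref{eq:soft} applies for all small $\eta$ in the subsequence, so $w^*_{ij}=0$. Lemma~\ref{lem:round} with $N=n$ gives the required matchings.
\end{proof}

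\section{Envy-free contiguous division using $2q-2$ cuts}\label{sec:cuts}
The following theorem has the same hypotheses and the same fairness guarantee as the main theorem of~\cite{IM}.

\begin{theorem}\label{thm:cuts}
Suppose that $n$ agents with closed preferences share a cake with $m$ layers, and let $q$ be a prime power with $m\le q\le n$. Then there is a feasible and contiguous multi-division into $q$ layered pieces, with at most $2q-2$ cuts in total, such that whichever piece the birthday agent takes, the other agents can be assigned to pieces in such a way that:
\begin{itemize}
\item each of them receives a piece she prefers;
\item each piece receives $\lfloor n/q\rfloor$ or $\lceil n/q\rceil$ agents, the birthday agent included.
\end{itemize}
\end{theorem}

We replace the chessboard complex used in~\cite{IM} by the space $\mathrm{Conf}_q$ of $q$-tuples of distinct complex numbers. We rely on the following theorem, which goes back to Vassiliev~\cite{Vassiliev}; see~\cite{BZ,KHA}. \emph{If $q$ is a prime power, then every continuous map $\mathrm{Conf}_q\to\R^q$ that commutes with permutations of the coordinates takes a value whose coordinates are all equal.}

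\subsection{Encoding divisions via polynomials}
Let $Z$ be the compact space of feasible contiguous multi-divisions into $q$ pieces with at most $2q-2$ cuts. The construction below is that of the primitive major of a polynomial~\cite{Thurston}, read as a schedule.

\begin{lemma}\label{lem:poly}
If $q\ge\max\{m,2\}$, there is a continuous map $\mathrm{Conf}_q\to Z$ that commutes with permutations.
\end{lemma}
\begin{proof}
We may assume that $m=q$, since superfluous layers can be deleted afterwards. Place the layers end to end on the circle $\R/q\Z$, so that two points represent the same time exactly when they differ by an integer.

For $\z\in\mathrm{Conf}_q$, let $P(\zeta)=\prod_j(\zeta-z_j)$. Its critical values are nonzero. For large $|\omega|$, there is an injective holomorphic function $\psi$ with $P(\psi(\omega))=\omega^q$ and $\psi(\omega)/\omega\to1$ at infinity. It depends continuously on $\z$, on a domain that can be chosen locally constant.

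Call $s\in\R/q\Z$ \emph{regular} if the ray $\R_{\ge0}\,e^{2\pi\mathrm{i}s}$ contains no critical value of $P$. All but finitely many $s$ are regular. For regular $s$, the preimage of this ray consists of $q$ disjoint arcs, one starting at each root, and each mapped homeomorphically onto the ray. Let $\gamma_s$ be the arc that contains $\psi(te^{2\pi\mathrm{i}s/q})$ for large $t$. Give $s$ the color $j$ if $\gamma_s$ starts at $z_j$.

By continuity of path lifting away from critical values, the color is a locally constant function of the regular pairs $(\z,s)$. So the color classes form a multi-division. By dominated convergence it depends continuously on $\z$, and it clearly commutes with permutations. The arcs $\gamma_s,\gamma_{s+1},\ldots,\gamma_{s+q-1}$ are the $q$ arcs over one ray, so each color occurs exactly once at each regular time. Thus the multi-division is feasible, and each piece has length $1$.

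Two arcs of different colors are disjoint: either they lie over the same ray, or their rays meet only at $0$. The arc $\gamma_s$ goes to infinity in the direction $e^{2\pi\mathrm{i}s/q}$. By the Jordan curve theorem, there are therefore no four regular points in cyclic order with colors $j,j',j,j'$, where $j\ne j'$.

Suppose that piece $j$ is not contiguous. Then the interior of some layer contains regular points $s_1<s_2<s_3$ with colors $j,j',j$. All regular points of color $j'$ must lie between $s_1$ and $s_3$. This is impossible, since piece $j'$ has length $1$.

Finally, the maximal monochromatic arcs of the circle spell a cyclic word on $q$ letters, with no equal neighbors and no alternation $j,j',j,j'$. Such a word has length at most $2q-2$, by the following standard induction. For $q=2$, the length is $2$. For $q\ge3$, some letter occurs only once: if there is a repetition, take a letter between two equal letters at minimum distance. Deleting it, and merging its neighbors if they are equal, leaves such a word on $q-1$ letters that is shorter by at most $2$. Hence there are at most $2q-2$ cuts.
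\end{proof}

\subsection{Proof of Theorem~\ref{thm:cuts}}
\begin{proof}[Proof of Theorem~\ref{thm:cuts}]
Let $Z_{ij}\subseteq Z$ be the closed set on which agent $i\in[n-1]$ prefers piece $j$. For $\delta>0$ and $\calA\in Z$, let $w_{ij}(\calA)$ be proportional to $\max\{0,\delta-\dist(\calA,Z_{ij})\}$, normalized so that $\sum_jw_{ij}(\calA)=1$. These functions are well defined and continuous, because $Z_{i1},\ldots,Z_{iq}$ cover $Z$. The map $\calA\mapsto(\sum_iw_{ij}(\calA))_{j\in[q]}$ commutes with permutations. By Lemma~\ref{lem:poly} and the theorem quoted above, there is an $\calA^\delta\in Z$ at which all these sums equal $(n-1)/q$.

Let $\delta$ tend to zero along a sequence on which $\calA^\delta$ and the weights converge, to $\calA^*$ and $(w^*_{ij})$. If $w^*_{ij}>0$, then $\dist(\calA^\delta,Z_{ij})<\delta$ for all small $\delta$ in the sequence, so $\calA^*\in Z_{ij}$. Lemma~\ref{lem:round} with $N=q$ completes the proof.
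\end{proof}

\section{Concluding remarks}\label{sec:concluding}

\paragraph{Optimality of the bounds.}
A single instance shows that the constants in both theorems are optimal or nearly so.

\begin{proposition}\label{prop:lower}
Suppose that each of $n\ge2$ agents values a layered piece by its length in the first layer. In every feasible envy-free multi-division into $n$ pieces:
\begin{itemize}
\item if $m\ge2$, some piece has size at least $2$;
\item if $m>(3n+2)/4$, some piece has size at least $3$;
\item if $m=n$, there are at least $2n-2$ cuts.
\end{itemize}
\end{proposition}
\begin{proof}
Each piece meets the first layer in a set of length $1/n$. This gives the first statement.

Suppose that every piece has size at most $2$, and consider a piece that meets the first layer in $L$. If $L=[a,b]$, its other interval lies before time $a$ or after time $b$. Its length is then at most
\[
\max\{b,1-a\}=\frac12+\frac1{2n}+\Big|\frac{a+b}2-\frac12\Big|\le\frac12+\frac1{2n}+n\int_L\Big|t-\frac12\Big|\,dt.
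\]
If $L$ consists of two intervals, the length of the piece is $1/n$ and the last bound still holds. Summing over the pieces gives $m\le(3n+2)/4$.

If $m=n$, every piece holds a layer at almost every time. The first layer has at least $n-1$ cuts. At each of them, the piece that enters the first layer leaves another layer, which is therefore cut at the same time.
\end{proof}

For $m$ close to the upper limit in Corollary~\ref{cor:main}(with $c=4$), the best bound on the size of the pieces is thus $3$ or $4$. We do not know which.

\paragraph{Pieces of bounded length.}
Cut an ordinary cake into $m$ equal parts and regard them as layers. A non-overlapping piece then has length at most $1/m$. Corollary~\ref{cor:main} shows that, for continuous nonnegative valuations and all large $n$, there is an envy-free division in which every agent has at most four intervals, of total length at most $(1+o(1))/n$. Whether $O(n)$ cuts suffice for lengths exactly $1/n$ is open even for additive valuations~\cite{KRS}, and our argument does not decide it.

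\paragraph{Limitations of the approach.}
The proof of Theorem~\ref{thm:main} needs all $r$ additional pieces to be able to vanish at once. It therefore requires a prime power between $m$ and $n$, and does not cover $m=n$ unless $n$ is a prime power. It uses one agent to support each additional piece, so it does not extend directly to groups. Finally, a piece may have intervals on both sides of an additional piece in the same layer. This is one reason why the proof does not give contiguity.

\end{document}
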